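\documentclass[11pt,letterpaper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{natbib}
\usepackage{times}
\usepackage[ruled]{algorithm2e}
\usepackage{hyperref}

\renewcommand{\vec}[1]{\boldsymbol{#1}}
\DeclareMathOperator{\E}{\mathbb{E}}
\DeclareMathOperator{\err}{err}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\vs}{\vec{\sigma}}
\newcommand{\vpi}{\vec{\pi}}
\newcommand{\vw}{\vec{w}}
\newcommand{\vp}{\vec{p}}
\newcommand{\vq}{\vec{q}}
\newcommand{\vv}{\vec{v}}
\newcommand{\vu}{\vec{u}}
\newcommand{\ve}{\vec{e}}
\newcommand{\vl}{\vec{\ell}}
\newcommand{\Reg}{\mathit{Reg}}
\newcommand{\Rfull}{R^{\mathrm{full}}_T}
\newcommand{\Rpart}{R^{\mathrm{part}}_T}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}

\title{Which Voting Rules Admit No-Regret Weights?}
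\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\allowdisplaybreaks

\begin{abstract}
Voters who take part in many elections can be weighted by their track records. Haghtalab, Noothigattu and Procaccia asked which voting rules admit a deterministic weighting scheme that competes with the best voter in hindsight. They showed that distributions over unilaterals do, and left open whether this condition is necessary. We answer both questions. For every rule and every number of voters, the optimal regret over $T$ rounds is $\rho T+O(\sqrt T)$, where $\rho$ is given by a one-round formula and is the same under full and partial information. Among continuous rules, those with $\rho=0$ for all electorates are described by one identity with a parameter $c\in[0,1]$. The two previously known positive cases are $c=0$ and $c=1$, and intermediate values occur, so the condition is not necessary in general. It is necessary for strategyproof rules with at least three voters, and for continuous rules that must compete with the best weight vector in every electorate.
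\end{abstract}

\section{Introduction}

A committee that meets repeatedly, say to choose investments, finds out how its decisions turn out. It may then wish to give more weight to members whose ballots pointed to good decisions, while keeping the voting rule it already uses. \citet{HNP18} made this idea precise through no-regret learning: the weights should be updated so that, in the long run, the committee does as well as it would have done by giving all the weight to its best member.

They showed that this is always possible if the weights may be random. Their scheme draws a single voter in each round and lets her decide alone. Deterministic weights are easier to justify to the voters, and for these they proved three results. A deterministic rule admits no-regret weights only in the degenerate case that it is constant on unanimous profiles. Every \emph{distribution over unilaterals}, such as a randomized positional scoring rule, admits them. A probabilistically Condorcet consistent rule does not, provided that there are enough voters.

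These results leave most randomized rules unclassified. \citet{HNP18} asked whether being a distribution over unilaterals is in some sense necessary, and what can be done against the best \emph{weight vector} in hindsight. We settle the first question, and we settle the second for deterministic weights under continuous or strategyproof rules.

\subsection{Our Approach}

Drawing a voter from a distribution $\vp$ and letting her decide produces a lottery over alternatives on each vote profile. A deterministic scheme can try to \emph{imitate} these lotteries with one weight vector, chosen before the votes are cast. We show that the error of the best imitation, for the worst $\vp$, is exactly the optimal regret per round. We call it the \emph{imitation gap} $\rho_n(f)$ of the rule $f$ with $n$ voters.

Under a distribution over unilaterals, $\vp$ imitates itself. But there are other ways to imitate. Take two alternatives $a$ and $b$, let $x$ be the weight of the voters who prefer $a$, and elect $a$ with probability
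\[
3x\ \text{ on }[0,\tfrac13],\qquad 2-3x\ \text{ on }[\tfrac13,\tfrac23],\qquad 3x-2\ \text{ on }[\tfrac23,1].
\]
This rule is continuous, treats $a$ and $b$ symmetrically, and is not a distribution over unilaterals. Give voter $1$ a fixed bonus of $2/3$, and divide the remaining $1/3$ among all voters according to $\vp$. However voter $1$ votes, $a$ is elected with probability equal to the $\vp$-mass of its supporters, so the imitation is perfect. We will see that, among continuous rules and across all electorate sizes, a fixed bonus of this kind is the only device that is ever needed.

\subsection{Our Results}

Let $m$ be the number of alternatives. Our first result, Theorem~\ref{thm:main}, makes no assumption on the rule. The optimal regret of a deterministic weighting scheme is at least $\rho_n(f)T$. It is at most $\rho_n(f)T+O(\sqrt{T\ln n})$ with full information, and at most $\rho_n(f)T+O(\sqrt{T\min\{n,m\}\ln n})$ with partial information. Thus no-regret weights exist if and only if $\rho_n(f)=0$, and seeing only the winner's loss never changes the optimal regret per round.

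We then determine when the gap vanishes. Write $\ve_\tau$ for the profile in which all weight is on the ranking $\tau$, and $\bar f$ for the affine rule that agrees with $f$ on such profiles. A continuous rule admits deterministic no-regret weights for every $n$ if and only if there is $c\in[0,1]$ such that
\begin{equation}\label{eq:c}
f\big((1-c)\ve_\tau+c\vpi\big)=\bar f(\vpi)\qquad\text{for every ranking $\tau$ and every profile $\vpi$}
\end{equation}
(Theorem~\ref{thm:cont}). The case $c=1$ gives the distributions over unilaterals, and $c=0$ gives the rules that are constant on unanimous profiles. Further rules arise for exactly the values $0<c<1/2$.

These further rules disappear under natural requirements. For each $n\ge3$, a strategyproof rule admits deterministic no-regret weights if and only if it is a distribution over unilaterals (Theorem~\ref{thm:sp}). A weak form of monotonicity has a similar effect (Theorem~\ref{thm:mono}). Both statements fail for $n=2$. Moreover, a continuous rule admits deterministic weights that compete with the best weight vector, for every $n$, if and only if it is a distribution over unilaterals (Theorem~\ref{thm:hard}).

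The formula for the gap also sharpens the lower bounds of \citet{HNP18}. For deterministic rules, $T/n$ becomes $T/2$. For rules that are probabilistically Condorcet consistent with gap $\delta$, the bound $\delta T/6$ for $n\ge 3/\delta+2$ becomes $\max\{\delta/4,\,\delta/2-1/n\}\,T$ for all $n\geq 2$, with optimal constants. For randomized Copeland, $\Omega(T/m^2)$ becomes $T/8$.

\subsection{Related Work}

The model is due to \citet{HNP18}, and we know of no later progress on their characterization question. \citet{NR21} learn expert weights for forecast pooling, where the loss is convex in the weights, and \citet{LE25} learn weights for majority voting among experts. Neither classifies aggregation rules.

The full information part of Theorem~\ref{thm:main} applies the half-space principle of \citet{Bla56} and its connection to no-regret learning \citep{ABH11}. Our partial information algorithm is a variant of EXP4 \citep{ACFS02}, and its analysis uses a supermartingale in the manner of \citet{Neu15}. The parameter $\chi$ in our bound comes from \citet{MS09} and \citet{ECMR24}; the latter prove a finer bound against oblivious adversaries. In those two works the learner samples from the mixture of its experts. The new difficulty here is that the scheme may be forced to sample from a lottery far from that mixture, and must still lose no more per round than it would with full information. For lower bounds in related bandit problems, see \citet{CIM25} and \citet{BCC26}.

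Two classical ideas enter the structural results. Deriving linearity from Cauchy's equation on three parts is familiar from characterizations of linear opinion pools \citep{AW80,McC81}. Our treatment of strategyproof rules uses the analysis of adjacent swaps by \citet{Gib77}, whose relevant steps we reprove.

\section{Preliminaries}

\subsection{Social Choice}

There are $n\ge2$ voters and a set $A$ of $m\ge2$ alternatives. Let $\LL$ be the set of rankings of $A$. We write $\Delta(X)$ for the distributions on a finite set $X$, and $\ve_x$ for the point mass on $x$. Weight vectors are normalized to lie in $\Delta_n=\Delta([n])$, and $w(S)=\sum_{i\in S}w_i$. Votes $\vs\in\LL^n$ and weights $\vw\in\Delta_n$ give the \emph{profile} $\vpi_{\vs,\vw}=\sum_iw_i\ve_{\sigma_i}\in\Delta(\LL)$. Profiles of this form are \emph{$n$-voter profiles}. A \emph{voting rule} is any function $f:\Delta(\LL)\to\Delta(A)$. It is \emph{deterministic} if its values are point masses.

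Put $\vu_\sigma=f(\ve_\sigma)$, and define the \emph{linearization} of $f$ by
\[
\bar f(\vpi)=\sum_{\sigma\in\LL}\pi_\sigma\vu_\sigma .
\]
The rule is \emph{constant on unanimous profiles} if all the $\vu_\sigma$ are equal. A \emph{unilateral} is a rule $\vpi\mapsto\sum_\sigma\pi_\sigma\ve_{h(\sigma)}$ with $h:\LL\to A$. A rule is a distribution over unilaterals if and only if $f=\bar f$. Indeed, mixtures of unilaterals are affine, and $\bar f$ is the mixture obtained by drawing each $h(\sigma)$ independently from $\vu_\sigma$.

A rule is \emph{strategyproof for $N$ voters} if, for all weights in $\Delta_N$ and all votes, no voter can lower her expected loss by changing her vote, for any losses that increase strictly along her ranking. It is \emph{strategyproof} if this holds for every $N$.

A \emph{Condorcet winner} is preferred to each other alternative by more than half of the weight. A rule is \emph{probabilistically Condorcet consistent with gap $\delta>0$} if the probability of a Condorcet winner always exceeds that of each other alternative by at least $\delta$. \emph{Randomized Copeland} picks a uniformly random pair of alternatives and elects its majority winner, breaking ties by a fair coin. \emph{Randomized Borda} is the affine rule for which $\vu_\sigma$ gives probability $(m-j)/\binom m2$ to the alternative in position $j$.

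We measure the distance between lotteries by total variation,
\begin{equation}\label{eq:tv}
d(\vq,\vv)=\sum_a(q_a-v_a)_+=\max_{\vl\in[0,1]^A}(\vq-\vv)\cdot\vl .
\end{equation}
Two parameters describe how much voters can disagree:
\[
D=\max_{\sigma,\tau\in\LL}d(\vu_\sigma,\vu_\tau),\qquad
\chi=\max_{\vs\in\LL^n}\sum_a\max_i u_{\sigma_i}(a)-1 .
\]
Since $d(\vq,\vv)=\sum_a\max\{q_a,v_a\}-1$, we have $D\le\chi\le\min\{n,m\}-1$.

\subsection{Online Learning}

The Hedge algorithm \citep{FS97} chooses a distribution $\vp^t\in\Delta_n$ over $n$ experts on the basis of their past loss vectors $\vec y^1,\dots,\vec y^{t-1}$. The following guarantee is Theorem~2.2 of \citet{CL06}, after shifting and scaling the losses.

\begin{proposition}\label{prop:hedge}
If the entries of each $\vec y^t$ lie in an interval of length $D$, then Hedge with a suitable learning rate satisfies $\sum_{t=1}^T\vp^t\cdot\vec y^t-\min_i\sum_{t=1}^Ty_i^t\le D\sqrt{T\ln(n)/2}$.
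\end{proposition}

\section{Problem Formulation}

The rule $f$ and the horizon $T$ are known. In round $t$ the \emph{weighting scheme} chooses $\vw^t\in\Delta_n$, an adversary chooses votes $\vs^t\in\LL^n$ and losses $\vl^t\in[0,1]^A$, and a winner $a^t$ is drawn from $f(\vpi_{\vs^t,\vw^t})$. The scheme then sees $\vs^t$ and $a^t$. It also sees $\vl^t$ under \emph{full information}, but only $\ell^t_{a^t}$ under \emph{partial information}. Its regret is
\[
\Reg_T=\sum_{t=1}^Tf(\vpi_{\vs^t,\vw^t})\cdot\vl^t-\min_{i\in[n]}\sum_{t=1}^T\vu_{\sigma_i^t}\cdot\vl^t .
\]
A scheme is \emph{deterministic} if $\vw^t$ is a function of its past observations. The adversary knows the scheme and all earlier rounds, but not any coins that the scheme tosses in the current round. In particular it can respond to the weights of a deterministic scheme, as in the lower bounds of \citet{HNP18}.

Let $\Rfull$ and $\Rpart$ be the infimum, over deterministic schemes, of the worst-case value of $\E[\Reg_T]$ in the two settings. Clearly $\Rfull\le\Rpart$. We call $f$ \emph{learnable for $n$ voters} if $\Rfull=o(T)$. Theorem~\ref{thm:main} will show that this is equivalent to $\Rpart=o(T)$, and that the rate is then polynomial in $n$ and $m$.

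\section{Randomized Weights}

We start with an algorithm for partial information. It is given a map $W$ that turns each $\vp\in\Delta_n$ into a finitely supported distribution over weight vectors. In this section $W(\vp)$ plays $\ve_i$ with probability $p_i$. In the next section it will be a single weight vector.

\begin{algorithm}[h]
\SetAlgoNoLine
\DontPrintSemicolon
\KwIn{A map $W$ and a parameter $\eta\in(0,1/2]$.}
Set $Z_i^0=1$ for all $i\in[n]$.\;
\For{$t=1,\dots,T$}{
Set $p_i^t=Z_i^{t-1}/\sum_jZ_j^{t-1}$ and play $\vw^t\sim W(\vp^t)$.\;
Observe $\vs^t$, $a=a^t$ and $\ell_a^t$. Compute $\vq^t=\E_{\vw\sim W(\vp^t)}f(\vpi_{\vs^t,\vw})$.\;
For each $i$, set $x_i^t=\eta\,\ell_a^t\big(u_{\sigma_i^t}(a)/q_a^t-1\big)$ and $Z_i^t=Z_i^{t-1}/(1+x_i^t)$.\;
}
\caption{Reweighting with partial information.}
\label{alg:part}
\end{algorithm}

The update is well defined, because $q^t_{a^t}>0$ almost surely and $x_i^t\ge-\eta$.

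\begin{theorem}\label{thm:rand}
For every voting rule there is a randomized weighting scheme with $\E[\Reg_T]\le7\sqrt{\chi T\ln n}$ under partial information.
\end{theorem}

This replaces the factor $n$ in the $O(\sqrt{Tn\ln n})$ bound of \citet{HNP18} by $\chi$. For our purposes, the important point is that the analysis tolerates a mismatch between $\vq^t$ and the lottery that the algorithm would like to use. A mismatch of $\gamma$ costs $\gamma$ per round, with coefficient exactly one, even if some alternatives cannot be elected at all.

\begin{lemma}\label{lem:mismatch}
Suppose that $3\chi T\ge4\ln n$, that $0\le\gamma\le\chi$, and that
\[
d\big(\E_{\vw\sim W(\vp)}f(\vpi_{\vs,\vw}),\ \bar f(\vpi_{\vs,\vp})\big)\le\gamma\qquad\text{for all $\vp$ and $\vs$.}
\]
Then Algorithm~\ref{alg:part} with $\eta=\sqrt{\ln n/(3\chi T)}$ has $\E[\Reg_T]\le\gamma T+7\sqrt{\chi T\ln n}$.
\end{lemma}

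\begin{proof}
Note that $\eta\le1/2$. Let $\E_t$ denote expectation given the earlier rounds and $(\vs^t,\vl^t)$. Under this conditioning, $a^t$ has distribution $\vq^t$ and the scheme has expected loss $\vq^t\cdot\vl^t$. Put $r_i^t=(\vq^t-\vu_{\sigma^t_i})\cdot\vl^t$, so that $\E[\Reg_T]=\E[\max_i\sum_tr_i^t]$. Within a round we drop the superscript $t$ and write $\vu_i$ for $\vu_{\sigma^t_i}$.

We first compare $Z_i^T$ with the regret against voter $i$. We have
\[
\E_t[x_i]=\eta\sum_{a:\,q_a>0}\ell_a(u_i(a)-q_a)\le-\eta r_i,
\]
because the omitted terms $\ell_au_i(a)$ are nonnegative. Hence $\E_t[e^{\eta r_i}(1+x_i)]\le1$, and $Y_i=\exp(\eta\sum_tr_i^t)/Z_i^T$ satisfies $\E[Y_i]\le1$. For every $i$,
\[
\eta\sum_tr_i^t=\ln Y_i+\ln Z_i^T\le\ln\sum_jY_j+\ln\sum_jZ_j^T .
\]
Jensen's inequality therefore gives
\begin{equation}\label{eq:pot}
\eta\,\E[\Reg_T]\le\ln n+\ln\E\Big[\sum_jZ_j^T\Big].
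\end{equation}

Next we bound the growth of $\sum_jZ_j$, which is multiplied in each round by $\sum_ip_i/(1+x_i)$. Let $\vv=\sum_ip_i\vu_i=\bar f(\vpi_{\vs,\vp})$ and $M_a=\max_iu_i(a)$. Fix $a$ with $q_a>0$, and set $\theta=\eta\ell_a$ and $z=(1-\theta)q_a+\theta M_a$. If $a$ wins, then
\[
\frac1{1+x_i}=\frac1{1-\theta}\left(1-\frac{\theta u_i(a)}{(1-\theta)q_a+\theta u_i(a)}\right)\le\frac1{1-\theta}\left(1-\frac{\theta u_i(a)}z\right).
\]
Averaging over $i\sim\vp$, we obtain
\[
q_a\left(\sum_i\frac{p_i}{1+x_i}-1\right)\le\frac\theta{1-\theta}\cdot\frac{q_a}z\,(z-v_a)
\le\frac\eta{1-\eta}(q_a-v_a)_++\frac{\eta^2}{(1-\eta)^2}(M_a-v_a).
\]
The second inequality uses $z-v_a\le(1-\theta)(q_a-v_a)_++\theta(M_a-v_a)$, where both terms are nonnegative, together with $q_a/z\le1/(1-\theta)$ and $\theta\le\eta$. Now $\sum_a(q_a-v_a)_+\le\gamma$ and $\sum_a(M_a-v_a)\le\chi$. Summing over $a$ shows that the expected growth factor is at most $1+\beta$, where
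\[
\beta=\frac{\eta\gamma}{1-\eta}+\frac{\eta^2\chi}{(1-\eta)^2}\le\eta\gamma+2\eta^2\gamma+4\eta^2\chi\le\eta\gamma+6\eta^2\chi .
\]
Thus $\E[\sum_jZ_j^T]\le ne^{\beta T}$. By \eqref{eq:pot},
\[
\E[\Reg_T]\le\gamma T+\frac{2\ln n}\eta+6\eta\chi T=\gamma T+4\sqrt{3\chi T\ln n},
\]
and $4\sqrt3<7$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:rand}]
If $3\chi T\ge4\ln n$, let $W(\vp)$ play $\ve_i$ with probability $p_i$, and apply Lemma~\ref{lem:mismatch} with $\gamma=0$. Otherwise, always playing $\ve_1$ gives
\begin{equation}\label{eq:short}
\Reg_T\le DT\le\chi T\le2\sqrt{\chi T\ln n}.\qedhere
\end{equation}
\end{proof}

\section{Deterministic Weights}

We now turn to deterministic schemes. We first compute their optimal regret for an arbitrary rule, and then work out what the answer means for particular classes of rules.

\subsection{The Optimal Regret}

\begin{definition}
The \emph{imitation error} of $\vw\in\Delta_n$ for $\vp\in\Delta_n$, and the \emph{imitation gap} of $f$, are
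\[
\err(\vw,\vp)=\max_{\vs\in\LL^n}d\big(f(\vpi_{\vs,\vw}),\bar f(\vpi_{\vs,\vp})\big),\qquad
\rho_n(f)=\sup_{\vp\in\Delta_n}\ \inf_{\vw\in\Delta_n}\err(\vw,\vp).
\]
\end{definition}

We will use three simple facts. First, $\err(\vw,\cdot)$ is $1$-Lipschitz in total variation. Second, $\err(\ve_1,\vp)\le D$. Third, $\rho_n(f)\le\rho_{n+1}(f)$. For the last, extend $\vp$ by a zero and consider only votes with $\sigma_{n+1}=\sigma_n$, which merges the weights of the last two voters.

\begin{theorem}\label{thm:main}
For every voting rule $f$, every $n\ge2$ and every $T\ge1$,
\begin{align*}
\rho_n(f)\,T&\le\Rfull\le\rho_n(f)\,T+D\sqrt{T\ln(n)/2},\\
\rho_n(f)\,T&\le\Rpart\le\rho_n(f)\,T+7\sqrt{\chi T\ln n}.
\end{align*}
In particular, $f$ is learnable for $n$ voters if and only if $\rho_n(f)=0$. If $T\ge\log_2n$, then also $\Rfull\ge\frac D6\sqrt{T\log_2n}$, so that $\Rfull=\Theta(\rho_n(f)T+D\sqrt{T\ln n})$ with universal constants.
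\end{theorem}

We state the linear lower bound in a form that also applies to the harder benchmark.

\begin{lemma}\label{lem:lower}
Let $\mu$ be a finitely supported distribution on $\Delta_n$, and let
\[
\gamma=\inf_{\vw\in\Delta_n}\max_{\vs\in\LL^n}d\big(f(\vpi_{\vs,\vw}),\ \E_{\vv\sim\mu}f(\vpi_{\vs,\vv})\big).
\]
Against any deterministic scheme, the adversary can ensure that the scheme's total loss exceeds that of some fixed weight vector in the support of $\mu$ by at least $\gamma T$.
\end{lemma}

\begin{proof}
In round $t$ the adversary knows $\vw^t$. It picks $\vs^t$ attaining the maximum above, and then $\vl^t$ attaining the maximum in \eqref{eq:tv}. In each round the scheme loses at least $\gamma$ more than the $\mu$-average of the fixed weight vectors. Some vector in the support has total loss at most the average.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Given $\vp$, let $\mu$ put mass $p_i$ on $\ve_i$. Then $\E_{\vv\sim\mu}f(\vpi_{\vs,\vv})=\bar f(\vpi_{\vs,\vp})$, so Lemma~\ref{lem:lower} gives $\Rfull\ge T\inf_{\vw}\err(\vw,\vp)$. Taking the supremum over $\vp$ proves both linear lower bounds.

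For the upper bounds, fix $\epsilon>0$. For each point of a finite $\epsilon/2$-net of $\Delta_n$, choose a weight vector with imitation error at most $\rho_n(f)+\epsilon/2$. Add $\ve_1$ to this finite list, and let $\vw(\vp)$ be the first vector on the list with the smallest error for $\vp$. Then for all $\vp$,
\[
\err(\vw(\vp),\vp)\le\gamma:=\min\{\rho_n(f)+\epsilon,\ D\}\le\chi .
\]
With full information, run Hedge on the losses $y_i^t=\vu_{\sigma_i^t}\cdot\vl^t$ and play $\vw(\vp^t)$. By \eqref{eq:tv}, these losses differ by at most $D$, and the scheme loses at most $\vp^t\cdot\vec y^t+\gamma$ in round $t$. Now apply Proposition~\ref{prop:hedge}. With partial information, run Algorithm~\ref{alg:part} with $W(\vp)$ concentrated on $\vw(\vp)$. This is a deterministic scheme, and Lemma~\ref{lem:mismatch} applies to it. If $3\chi T<4\ln n$, use \eqref{eq:short} instead. Letting $\epsilon\to0$ gives both upper bounds.

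The last lower bound is the standard construction for prediction with expert advice. Choose $\sigma,\tau$ with $d(\vu_\sigma,\vu_\tau)=D$, and let $B=\{a:u_\sigma(a)>u_\tau(a)\}$. Use $r=\lfloor\log_2n\rfloor$ phases of $N=\lfloor T/r\rfloor$ rounds, with zero losses in any remaining rounds. Label the voters by strings in $\{\sigma,\tau\}^r$, using every string. In phase $h$ each voter casts the $h$th entry of her label. In each round of a phase, a fair coin decides whether $\vl^t$ is the indicator of $B$ or of its complement.

The scheme and every voter then have expected loss $1/2$ in each such round. Within a phase, the total losses of $\sigma$ and $\tau$ differ by $D|S_N|$, where $S_N$ is a sum of $N$ independent random signs. Some voter casts the better ranking in every phase. Since $\E|S_N|\ge\sqrt{N/2}$ \citep{Sza76}, the expected regret is at least
\[
\frac{rD}2\sqrt{N/2}\ \ge\ D\sqrt{rT/16}\ \ge\ \frac D6\sqrt{T\log_2n}.\qedhere
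\]
\end{proof}

For example, randomized Borda has $\rho_n=0$. It has $\chi\le1$, because no alternative has probability above $2/m$. Comparing a ranking $\sigma$ with its reverse $\tau$ gives
\begin{equation}\label{eq:borda}
d(\vu_\sigma,\vu_\tau)=\sum_{j=1}^m(m+1-2j)_+\Big/\binom m2=\lfloor m^2/4\rfloor\Big/\binom m2>\frac12 .
\end{equation}
Its optimal regret is therefore $\Theta(\sqrt{T\ln n})$ under \emph{both} kinds of feedback, for $T\ge\log_2n$.

\subsection{Deterministic Voting Rules}

For deterministic rules that are not constant on unanimous profiles, the lower bound of \citet{HNP18} is $T/n$. The true regret does not decay with the number of voters.

\begin{theorem}
If a deterministic rule $f$ elects $k$ different alternatives on unanimous profiles, then $\rho_n(f)\ge1-1/\min\{n,k\}$. Plurality, with any deterministic tie-breaking, attains equality.
\end{theorem}

\begin{proof}
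Let $\vp$ be uniform on $r=\min\{n,k\}$ voters, and let these voters cast rankings with distinct unanimous winners. Then $\bar f(\vpi_{\vs,\vp})$ is uniform on $r$ alternatives, so it is at distance at least $1-1/r$ from every point mass.

For plurality, $k=m$ and $\bar f(\vpi)$ is the vector of plurality scores. With $\vw=\vp$ the winner has score at least $1/\min\{n,m\}$, which gives the matching upper bound.
\end{proof}

\subsection{Randomized Voting Rules}

\paragraph{Continuous rules.} For a continuous rule and a large electorate, the optimization over weight vectors reduces to the choice of one number.

\begin{theorem}\label{thm:cont}
If $f$ is continuous, then
\[
\sup_n\rho_n(f)=\lim_{n\to\infty}\rho_n(f)=\min_{c\in[0,1]}\ \max_{\tau\in\LL,\ \vpi\in\Delta(\LL)}d\Big(f\big((1-c)\ve_\tau+c\vpi\big),\ \bar f(\vpi)\Big).
\]
In particular, $f$ is learnable for every $n$ if and only if \eqref{eq:c} holds for some $c\in[0,1]$.
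\end{theorem}

The idea is to imitate the uniform distribution on a large electorate. Any weight vector has a few heavy voters and many light ones. The heavy voters are a negligible fraction of the electorate, so the rule must ignore them, while the light voters can approximate any profile. Let $\vec\nu_n$ denote the uniform vector in $\Delta_n$.

\begin{lemma}\label{lem:large}
Let $f,G:\Delta(\LL)\to\Delta(A)$ be continuous, and suppose that for every $n\ge2$,
\[
\inf_{\vw\in\Delta_n}\max_{\vs\in\LL^n}d\big(f(\vpi_{\vs,\vw}),G(\vpi_{\vs,\vec\nu_n})\big)\le\gamma .
\]
Then there is $c\in[0,1]$ such that $d\big(f((1-c)\ve_\tau+c\vpi),G(\vpi)\big)\le\gamma$ for all $\tau$ and $\vpi$.
\end{lemma}

\begin{proof}
Choose $\vw^n$ for which the maximum is at most $\gamma+1/n$. Let $H_n$ consist of the $k_n=\lceil\sqrt n\rceil$ heaviest voters, and let $c_n=1-w^n(H_n)$. Each voter outside $H_n$ has weight at most $1/k_n$. Pass to a subsequence along which $c_n$ converges to some $c$.

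Now fix $\tau$ and $\vpi$. Let the voters in $H_n$ vote $\tau$, and let the others vote independently according to $\vpi$. By independence,
\begin{align*}
\E\big\|\vpi_{\vs,\vw^n}-(1-c_n)\ve_\tau-c_n\vpi\big\|_2^2&\le\sum_{i\notin H_n}(w_i^n)^2\le\frac1{k_n},\\
\E\big\|\vpi_{\vs,\vec\nu_n}-\tfrac{k_n}n\ve_\tau-(1-\tfrac{k_n}n)\vpi\big\|_2^2&\le\frac1n .
\end{align*}
Choose an outcome $\vs^n$ for which the sum of the two squared norms is at most $1/k_n+1/n$. Along the subsequence, $\vpi_{\vs^n,\vw^n}\to(1-c)\ve_\tau+c\vpi$ and $\vpi_{\vs^n,\vec\nu_n}\to\vpi$. The claim follows by continuity.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:cont}]
Let $\Theta(c)$ be the inner maximum. The weights $\vw=(1-c)\ve_1+c\vp$ give the profile $(1-c)\ve_{\sigma_1}+c\vpi_{\vs,\vp}$, so $\rho_n(f)\le\Theta(c)$ for all $n$ and $c$. Conversely, Lemma~\ref{lem:large} with $G=\bar f$ and $\gamma=\sup_n\rho_n(f)$ provides a $c$ with $\Theta(c)\le\sup_n\rho_n(f)$. The supremum is a limit because $\rho_n(f)$ is nondecreasing. The last assertion follows from Theorem~\ref{thm:main}.
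\end{proof}

The next result shows which values of $c$ occur. It also shows why a description such as \eqref{eq:c} requires some regularity.

\begin{proposition}\label{prop:examples}
Let $h$ be a rule that is not constant on unanimous profiles.
\begin{enumerate}
\item[(a)] If $h$ satisfies \eqref{eq:c}, then $0<c<1/2$ or $c=1$.
\item[(b)] If $h$ is continuous and $0<c<1/2$, there is a continuous rule $f$ that satisfies \eqref{eq:c} and is not a distribution over unilaterals. It agrees with $h$ on unanimous profiles and on all profiles in which no ranking has more than half of the weight.
\item[(c)] Changing $h$ on countably many non-unanimous profiles can make it learnable for every $n$.
\end{enumerate}
\end{proposition}

\begin{proof}
Write $\vu_\sigma=h(\ve_\sigma)$, and fix $\sigma,\tau$ with $\vu_\sigma\ne\vu_\tau$.

(a) Clearly $c\ne0$. If $1/2\le c<1$, then
\[
(1-c)\ve_\tau+c\ve_\sigma=(1-c)\ve_\sigma+c\vpi,\qquad\text{where }\vpi=\tfrac{1-c}c\ve_\tau+\tfrac{2c-1}c\ve_\sigma .
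\]
Applying \eqref{eq:c} to both sides gives $\vu_\sigma=\bar h(\vpi)$, and hence $\vu_\sigma=\vu_\tau$, a contradiction.

(b) If some ranking $\omega$ has $\pi_\omega>1/2$, put $b=\min\{\pi_\omega,1-c\}$ and $\lambda=\min\{1,(\pi_\omega-\frac12)/(\frac12-c)\}$, and define
\[
f(\vpi)=\lambda\,\bar h\left(\frac{\vpi-b\,\ve_\omega}{1-b}\right)+(1-\lambda)h(\vpi).
\]
Otherwise put $f(\vpi)=h(\vpi)$. This rule is continuous and agrees with $h$ on unanimous profiles, so $\bar f=\bar h$. When $\pi_\omega\ge1-c$ we have $\lambda=1$ and $b=1-c$, which gives \eqref{eq:c}. Finally, $f((1-c)\ve_\tau+c\ve_\sigma)=\vu_\sigma\ne(1-c)\vu_\tau+c\vu_\sigma$, so $f\neq\bar f$.

(c) Enumerate the rational points of $\bigcup_{n\ge2}\Delta_n$ as $\vp^1,\vp^2,\dots$, with $\vp^k\in\Delta_{n_k}$. Choose strictly positive vectors $\vw^k\in\Delta_{n_k}$ so that the numbers $w^k(S)$, over all $k$ and all $\emptyset\ne S\subsetneq[n_k]$, are distinct. This can be done inductively, since each step must avoid only finitely many hyperplanes. A non-unanimous profile of the form $\vpi_{\vs,\vw^k}$ then determines both $k$ and $\vs$. Redefine the rule there to be $\bar h(\vpi_{\vs,\vp^k})$. The new rule has linearization $\bar h$ and satisfies $\err(\vw^k,\vp^k)=0$ for every $k$. By density and the Lipschitz property, its imitation gap is zero for every $n$.
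\end{proof}

\paragraph{Monotone and strategyproof rules.} The rules in Proposition~\ref{prop:examples}(b) sometimes punish an alternative for gaining support. Ruling this out along a single segment of profiles already forces linearity.

\begin{definition}
A \emph{monotone edge} of $f$ is a triple $(\sigma,\tau,a)$ such that $u_\sigma(a)>u_\tau(a)$ and the function $x\mapsto f(x\ve_\sigma+(1-x)\ve_\tau)_a$ is nondecreasing on $[0,1]$.
\end{definition}

For instance, suppose that $f$ always elects the top alternative of a unanimous profile, and that raising an alternative in some ballots never lowers its probability. Then swapping the top two alternatives of any ranking gives a monotone edge.

\begin{theorem}\label{thm:mono}
Let $n\ge3$, and let $f$ have a monotone edge. If $f$ is learnable for $n$ voters, then $f(\vpi)=\bar f(\vpi)$ at every $n$-voter profile $\vpi$ at which $f$ is continuous. Thus a continuous rule with a monotone edge is learnable for $n$ voters if and only if it agrees with a distribution over unilaterals on all $n$-voter profiles.
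\end{theorem}

For strategyproof rules we need neither continuity nor any nondegeneracy assumption.

\begin{theorem}\label{thm:sp}
Let $3\le n\le N$, and let $f$ be strategyproof for $N$ voters. Then $f$ is learnable for $n$ voters if and only if $f=\bar f$ on all $N$-voter profiles. In particular, a strategyproof rule is learnable for $n\ge3$ voters if and only if it is a distribution over unilaterals.
\end{theorem}

Both theorems rest on the following lemma.

\begin{lemma}\label{lem:edge}
Let $n\ge3$ and $\rho_n(f)=0$. If $(\sigma,\tau,a)$ is a monotone edge, then $x\mapsto f(x\ve_\sigma+(1-x)\ve_\tau)_a$ is affine. Moreover, for each $\vp\in\Delta_n$, if $\err(\vw^k,\vp)\to0$ then $\vw^k\to\vp$.
\end{lemma}

\begin{proof}
Put $\kappa=u_\sigma(a)-u_\tau(a)>0$ and $\phi(x)=\big(f(x\ve_\sigma+(1-x)\ve_\tau)_a-u_\tau(a)\big)/\kappa$. Then $\phi$ is nondecreasing, $\phi(0)=0$ and $\phi(1)=1$. Letting the voters in $S$ vote $\sigma$ and the others vote $\tau$ shows that
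\begin{equation}\label{eq:phi}
|\phi(w(S))-p(S)|\le\err(\vw,\vp)/\kappa\qquad\text{for all }S\subseteq[n].
\end{equation}
Since $\rho_n(f)=0$, the range of $\phi$ is dense in $[0,1]$. A monotone function with this property has no jumps, so $\phi$ is continuous. By compactness of $\Delta_n$, every $\vp$ therefore has a $\vw$ with $\phi(w(S))=p(S)$ for all $S$.

Let $\psi(y)=\min\phi^{-1}(y)$. This function is increasing and left-continuous on $(0,1]$. Call $y$ \emph{regular} if $\phi^{-1}(y)$ is a single point. All but countably many $y$ are regular. If $y$, $z$ and $y+z\le1$ are regular, take $\vp=(y,z,1-y-z,0,\dots,0)$ and the corresponding $\vw$. The sets $\{1\}$, $\{2\}$ and $\{1,2\}$ give
\[
\psi(y+z)=w_1+w_2=\psi(y)+\psi(z).
\]
For arbitrary $y,z>0$ with $y+z\le1$, this identity holds at $(y-\epsilon,z-\epsilon)$ for all but countably many small $\epsilon>0$. By left-continuity it holds at $(y,z)$. A monotone additive function is linear, so $\psi(y)=\lambda y$ for some $\lambda$.

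Finally, choose $y$ such that $y$ and $1-y$ are regular, and take $\vp$ with $p_1=y$. The set $\{1\}$ and its complement give $\psi(y)+\psi(1-y)=1$, so $\lambda=1$. Hence $\phi$ is the identity. The second claim now follows from \eqref{eq:phi} applied to singletons.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:mono}]
Suppose that $\rho_n(f)=0$ and that $f$ is continuous at $\vpi=\vpi_{\vs,\vp}$. Choose $\vw^k$ with $\err(\vw^k,\vp)\to0$. Then $f(\vpi_{\vs,\vw^k})\to\bar f(\vpi)$. By Lemma~\ref{lem:edge} we also have $\vpi_{\vs,\vw^k}\to\vpi$, so $f(\vpi)=\bar f(\vpi)$.

Conversely, a distribution over unilaterals that agrees with $f$ on all $n$-voter profiles must be $\bar f$. In that case $\err(\vp,\vp)=0$ for all $\vp$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sp}]
If $f=\bar f$ on $N$-voter profiles, then $\err(\vp,\vp)=0$ for all $\vp\in\Delta_n$. For the converse, assume $\rho_n(f)=0$. Let $\sigma$ rank $a$ immediately above $b$, and let $\tau$ be obtained by swapping them. We proceed in three steps.

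\emph{Step 1: A voter who switches from $\tau$ to $\sigma$ changes the outcome by a nonnegative multiple of $\ve_a-\ve_b$.} Taking limits of loss functions, strategyproofness implies that a truthful vote maximizes the probability of the voter's top $k$ alternatives, for each $k$. The top-$k$ sets of $\sigma$ and $\tau$ coincide except when $k$ is the position of $a$ in $\sigma$. The common sets thus have the same probability under either vote, and so does each alternative other than $a$ and $b$. The remaining value of $k$ gives the sign.

\emph{Step 2: The rule is affine on the segment from $\ve_\tau$ to $\ve_\sigma$.} For $x<y$, give three voters weights $x$, $y-x$ and $1-y$, and give any others weight zero. Let the first vote $\sigma$ and the third vote $\tau$, and let the second switch from $\tau$ to $\sigma$. By Step~1,
\[
f(x\ve_\sigma+(1-x)\ve_\tau)=\vu_\tau+g(x)(\ve_a-\ve_b)
\]
for a nondecreasing function $g$ with $g(0)=0$. If $g(1)=0$, then $g$ vanishes. Otherwise $(\sigma,\tau,a)$ is a monotone edge, and $g$ is linear by Lemma~\ref{lem:edge}.

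\emph{Step 3: The rule is affine on all $N$-voter profiles.} Fix $\vw\in\Delta_N$, and consider the effect on $f$ of voter $i$ switching from $\tau$ to $\sigma$. Suppose another voter swaps an adjacent pair $\{a',b'\}\ne\{a,b\}$ in her ranking. The resulting change in this effect is a second difference of $f$. By Step~1 it is a multiple of both $\ve_a-\ve_b$ and $\ve_{a'}-\ve_{b'}$, so it is zero.

By adjacent swaps that never exchange $a$ and $b$, we can move every other voter who prefers $a$ to $b$ to the ranking $\sigma$, and every remaining voter other than $i$ to $\tau$. This leaves the effect of $i$'s switch unchanged. By Step~2 the effect is then $w_i(\vu_\sigma-\vu_\tau)$, which is also the effect of the switch on $\bar f$. As $i$, $\sigma$ and $\tau$ were arbitrary, $f(\vpi_{\vs,\vw})-\bar f(\vpi_{\vs,\vw})$ is invariant under every adjacent swap by a single voter. It vanishes when $\vs$ is unanimous, and hence for all $\vs$.

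The last assertion follows by taking $N=\max\{n,m!\}$.
\end{proof}

Three voters are needed in both theorems. With two alternatives, elect $a$ with probability $\phi(x)=3x^2-2x^3$, where $x$ is the weight of its supporters. This rule is continuous, strictly monotone, strategyproof and not affine. Since $\phi(1-x)=1-\phi(x)$, the weights $(\phi^{-1}(y),1-\phi^{-1}(y))$ imitate $(y,1-y)$ exactly, so $\rho_2(f)=0$.

\paragraph{Condorcet consistent rules.} The imitation gap also gives a short proof of a stronger Condorcet lower bound, with no restriction on the number of voters.

\begin{theorem}
If $f$ is probabilistically Condorcet consistent with gap $\delta$, then for all $n\ge2$,
\[
\rho_n(f)\ge\max\{\delta/4,\ \delta/2-1/n\}.
\]
For $m=2$, the first bound is tight at $n=2$ and the second is tight as $n\to\infty$. Randomized Copeland has $\rho_n(f)\ge1/8$ for all $n,m\ge2$.
\end{theorem}

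\begin{proof}
Let $\sigma$ rank $a$ first and let $\tau$ rank $b\ne a$ first. Put $\Gamma(\vq)=q_a-q_b$, and note that $|\Gamma(\vq)-\Gamma(\vv)|\le2d(\vq,\vv)$. The function $g(x)=\Gamma(f(x\ve_\sigma+(1-x)\ve_\tau))$ is at least $\delta$ for $x>1/2$ and at most $-\delta$ for $x<1/2$.

One of the numbers $\pm\delta/2$ is at distance at least $\delta/2$ from every value of $g$. That number equals $yg(1)+(1-y)g(0)$ for some $y\in[0,1]$. Taking $\vp=(y,1-y)$ and $\vs=(\sigma,\tau)$ shows that $\rho_n(f)\ge\rho_2(f)\ge\delta/4$.

Next take $\vp=\vec\nu_n$ and any $\vw$. Let $S$ consist of the $\lfloor n/2\rfloor+1$ heaviest voters, and put $y=|S|/n$. Then $w(S)\ge y>1/2$. Let $S$ vote $\sigma$ and the others vote $\tau$, and then exchange the two rankings. This gives
\[
2\err(\vw,\vp)\ge\delta-yg(1)-(1-y)g(0),\qquad2\err(\vw,\vp)\ge\delta+(1-y)g(1)+yg(0).
\]
Adding these, $4\err(\vw,\vp)\ge2\delta-(2y-1)(g(1)-g(0))\ge2\delta-4/n$.

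For tightness, let $m=2$. Use majority rule with fair tie-breaking with probability $\delta$, and a fair coin otherwise. Choosing $\vw=\vp$ gives error at most $\delta/2$. For $n=2$, choosing the closest to $\vp$ among $\ve_1$, $\vec\nu_2$ and $\ve_2$ gives error at most $\delta/4$.

For randomized Copeland, let two voters cast opposite rankings $\sigma$ and $\tau$. Whatever their weights, the outcome is $\vu_\sigma$, $\vu_\tau$ or the midpoint of the two. With $\vp=(1/4,3/4)$ the error is thus at least $d(\vu_\sigma,\vu_\tau)/4$. On unanimous profiles the rule agrees with randomized Borda, so \eqref{eq:borda} gives $\rho_n(f)\ge\rho_2(f)\ge1/8$.
\end{proof}

\subsection{The Best Weight Vector in Hindsight}

Finally, we consider the harder benchmark proposed by \citet{HNP18}, with regret
\[
\Reg_T^*=\sum_{t=1}^Tf(\vpi_{\vs^t,\vw^t})\cdot\vl^t-\inf_{\vv\in\Delta_n}\sum_{t=1}^Tf(\vpi_{\vs^t,\vv})\cdot\vl^t .
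\]
Always $\Reg^*_T\ge\Reg_T$. Equality holds if $f=\bar f$ on $n$-voter profiles, since the benchmark is then linear in $\vv$. Theorem~\ref{thm:sp} therefore holds unchanged for this benchmark. For continuous rules the answer changes: every case of Theorem~\ref{thm:cont} other than $f=\bar f$ is excluded.

\begin{theorem}\label{thm:hard}
Under either kind of feedback, a continuous rule $f$ admits for every $n$ a deterministic scheme with $\E[\Reg_T^*]=o(T)$ if and only if $f$ is a distribution over unilaterals.
\end{theorem}

\begin{proof}
Sufficiency follows from Theorem~\ref{thm:main} and the preceding remark. For necessity, define the Bernstein polynomials
\[
B_k(\vpi)=\E f\Big(\frac1k\sum_{j=1}^k\ve_{\omega_j}\Big),
\]
where $\omega_1,\dots,\omega_k$ are drawn independently from $\vpi$. Each coordinate of $B_k$ is a polynomial in $\vpi$, and $B_1=\bar f$. By continuity and the law of large numbers, $B_k\to f$ pointwise. It suffices to show that $B_k=B_1$ for each $k$.

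Fix $k$. For $\lambda\in\{0,\frac12,1\}$ put $G_\lambda=\lambda B_k+(1-\lambda)B_1$. Define a distribution $\mu$ on $\Delta_n$ as follows. Draw voters $i_1,\dots,i_k$ independently and uniformly. Output $\frac1k\sum_j\ve_{i_j}$ with probability $\lambda$, and $\ve_{i_1}$ otherwise. Then
\[
\E_{\vv\sim\mu}f(\vpi_{\vs,\vv})=G_\lambda(\vpi_{\vs,\vec\nu_n})\qquad\text{for all }\vs .
\]
Since sublinear regret is achievable, the quantity $\gamma$ in Lemma~\ref{lem:lower} is zero for every $n$. Lemma~\ref{lem:large} then gives $c_\lambda\in[0,1]$ with
\begin{equation}\label{eq:G}
f\big((1-c_\lambda)\ve_\tau+c_\lambda\vpi\big)=G_\lambda(\vpi)\qquad\text{for all $\tau$ and $\vpi$.}
\end{equation}

Among the three values of $\lambda$ there are two, say $\lambda\ne\lambda'$, such that either $c_\lambda=c_{\lambda'}=0$ or $0<c_\lambda\le c_{\lambda'}$. We claim that $G_\lambda=G_{\lambda'}$, which implies $B_k=B_1$. If $c_\lambda=c_{\lambda'}$, this is immediate from \eqref{eq:G}. Otherwise $r=c_\lambda/c_{\lambda'}$ lies in $(0,1)$, and \eqref{eq:G} gives
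\[
G_\lambda(\vpi)=G_{\lambda'}\big((1-r)\ve_\tau+r\vpi\big)\qquad\text{for all $\tau$ and $\vpi$.}
\]
This is a polynomial identity, so it holds for all $\vpi$ in the affine hull of $\Delta(\LL)$. Its left side does not depend on $\tau$. As $r>0$, it follows that $G_{\lambda'}$ is invariant on that affine hull under translation by $(1-r)(\ve_\tau-\ve_{\tau'})$, for all $\tau$ and $\tau'$. A polynomial that is periodic along a line is constant along it, and the vectors $\ve_\tau-\ve_{\tau'}$ span all directions in the hull. Hence $G_{\lambda'}$ is constant, and the identity shows that $G_\lambda$ is the same constant.
\end{proof}

\section{Discussion}

We close with three remarks on the scope of the results.

\paragraph{The role of the adversary} Our upper bounds hold against adaptive adversaries. The linear lower bound uses adaptivity only to predict the weights. If the weights depend only on past votes and loss vectors, the bad sequence can be fixed in advance. A scheme facing an oblivious adversary could try to reuse the random winners as coin flips, and we have not studied that variant.

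\paragraph{The second term under partial information} The leading term in Theorem~\ref{thm:main} is exact for every rule. The term $\sqrt{\chi T\ln n}$ cannot be improved in general. \citet{CIM25} prove that bandits with $m$ arms and $n\ge2m$ experts have regret $\Omega(\sqrt{Tm\ln(n/m)})$ for $T\ge m\ln(n/m)$. For a rule that always elects the top alternative of a unanimous profile, any weighting scheme yields an algorithm for their problem, by letting each voter rank one expert's advice first. For such rules, with $n\ge m^2$ and $T\ge m\ln n$, we obtain $\Rpart=\Theta(\rho_n(f)T+\sqrt{Tm\ln n})$. We do not determine the optimal second term for every individual rule.

\paragraph{The harder benchmark} Theorems~\ref{thm:sp} and~\ref{thm:hard} show that, among continuous or strategyproof rules, deterministic weights can compete with the best weight vector in all electorates only when that benchmark coincides with the best voter. For the remaining rules in these classes, such as randomized Copeland, the weights must be randomized. We leave open the optimal dependence on $n$ and $m$ in that setting.

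\end{document}
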